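\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Variational wave systems with crossing speeds]{Existence and Nonexistence of Weak Solutions for a Variational Wave System with Crossing Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a variational wave system in one space dimension, with smooth coefficients and positive energy, can have finite energy data for which no weak solution exists on any time interval. No energy inequality is assumed. For a family of two-component systems we prove that all finite energy data have global weak solutions if and only if the two wave speeds never cross transversally.
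\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two-component variational wave system in one space dimension reads
\begin{subequations}\label{eq:gen}
\begin{align}
u_{tt}-c_1(c_1u_x)_x&=aa'(v_t^2-c_2^2v_x^2)-a^2c_2c_2'v_x^2,\\
(a^2v_t)_t-(a^2c_2^2v_x)_x&=0,
\end{align}
\end{subequations}
where $a$, $c_1$ and $c_2$ are smooth positive functions of $u$. Al\`\i{} and Hunter \cite{AH} derived it for orientation waves in a director field. It is the Euler--Lagrange system of
\begin{equation*}
\iint\big(u_t^2-c_1^2(u)u_x^2+a^2(u)(v_t^2-c_2^2(u)v_x^2)\big)\,dx\,dt.
\end{equation*}
For constant $v$ it reduces to Saxton's nonlinear variational wave equation \cite{Sax}. Smooth solutions of that equation can break down \cite{GHZ}, but every finite energy datum has a global conservative weak solution, see \cite{BZ,HR}.

For the system, Zhang and Zheng constructed global conservative solutions when $c_1\equiv c_2$ in \cite{ZZ10}, and under a strict ordering of the two speeds in \cite{ZZ12}. Chen, Zhang and Zheng \cite{CZZ} treated director fields with equal speeds and no restriction on the angle. Huang and Zheng \cite{HZ} obtained global smooth solutions for a model with equal splay and bend constants, in which $c_1$ is constant. In the results on weak solutions the speeds either agree everywhere or agree nowhere. This leaves open whether weak solutions exist for all finite energy data when the speeds are allowed to cross.

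In this paper we prove that in general they do not, not even for a short time. We take $c_1=1$, $c_2=c$ and $a^2=1/c$, so that \eqref{eq:gen} becomes
\begin{subequations}\label{eq:sys}
\begin{align}
u_{tt}-u_{xx}&=-\frac{c'(u)}{2}\Big(\frac{v_t^2}{c^2(u)}+v_x^2\Big),\\
\Big(\frac{v_t}{c(u)}\Big)_t-(c(u)v_x)_x&=0,
\end{align}
\end{subequations}
with $(u,u_t,v,v_t)=(u_0,u_1,v_0,v_1)$ at $t=0$. One may think of $v$ as a plane electromagnetic wave in a medium whose permittivity and permeability both equal $1/c(u)$. Throughout, $c\in C^\infty(\R)$ and
\begin{equation}\label{eq:c}
\frac1\kappa\le c\le\kappa,\qquad |c'|,\,|c''|,\,|c'''|\le k
\end{equation}
for constants $\kappa\geq1$ and $k>0$. Existence for \eqref{eq:sys} turns out to be decided by the condition
\begin{equation}\label{eq:T}
c'(u)=0\quad\text{whenever}\quad c(u)=1.
\end{equation}
If \eqref{eq:T} holds, all finite energy data have a global conservative solution. If it fails, there are data of arbitrarily small energy with no weak solution at all. For example, $c=1+\frac12\sin^3u$ is of the first kind and $c=1+\frac12\tanh u$ is of the second.

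We will work with the quantities
\begin{equation*}
R=u_t+u_x,\quad S=u_t-u_x,\quad
\rho=\frac12\Big(v_x+\frac{v_t}{c(u)}\Big),\quad
\sigma=\frac12\Big(v_x-\frac{v_t}{c(u)}\Big).
\end{equation*}
Writing $c$ for $c(u)$, they satisfy
\begin{subequations}\label{eq:first}
\begin{gather}
R_t-R_x=S_t+S_x=h,\qquad h=-c'(u)(\rho^2+\sigma^2),\label{eq:RS}\\
\rho_t-(c\rho)_x=0,\qquad \sigma_t+(c\sigma)_x=0.\label{eq:rs}
\end{gather}
\end{subequations}
Up to scaling, this coupling between a wave and two transported densities is that of Grunert and Reigstad \cite{GR}. In their system $u$ also travels with speed $c(u)$, and global conservative solutions always exist.

As in \cite{BZ,GR}, smooth solutions obey two conservation laws. Set
\begin{align*}
e&=\tfrac14(R^2+S^2)+c(\rho^2+\sigma^2),\\
f&=\tfrac14(S^2-R^2)+c^2(\sigma^2-\rho^2),\\
m&=\tfrac14(S^2-R^2)+\sigma^2-\rho^2.
\end{align*}
A direct computation from \eqref{eq:first} gives
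\begin{equation}\label{eq:cons}
e_t+f_x=0\quad\text{and}\quad m_t+e_x=0.
\end{equation}
The energy is $E(t)=\int_\R e(t,x)\,dx$.

The following heuristic, which is not used in the proofs, explains the obstruction. Suppose $c(0)=1$ and $c'(0)=1$. Consider a thin packet of $\sigma$, of energy $\mathcal E(t)$, which overtakes a wave of $u$ with the small relative speed $s(t)=c-1>0$ and meets the slope $u_x=-\Lambda(t)$. The slope compresses the packet, while the packet flattens the slope, and to leading order
\begin{equation*}
\mathcal E'=\Lambda\mathcal E-\frac{\mathcal E^2}{4s}.
\end{equation*}
If $s(0)=0$, finite energy allows $\Lambda$ to be nonintegrable at $t=0$. Then $\mathcal E$ can leave zero at once, and a packet of zero width acquires positive energy. This is impossible for $\sigma\in L^2$.

Nonexistence is classical for linear wave equations with prescribed rough coefficients \cite{CDS}. Here the coefficient is one of the unknowns, and the feedback stops the growth of the energy. We have to show that it cannot stop the concentration.

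\section{An Equivalent System}

\subsection{Weak Solutions}

\begin{definition}
The set $\D$ consists of all $(u_0,u_1,v_0,v_1)$ such that $u_0$ and $v_0$ are locally absolutely continuous and $u_0',u_1,v_0',v_1\in L^2(\R)$. We call an element of $\D$ smooth if these four functions belong to $C_c^\infty(\R)$.
\end{definition}

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:sys} on $[0,T]$ is a pair $(u,v)$ of continuous functions on $[0,T]\times\R$, equal to $(u_0,v_0)$ at $t=0$, with first derivatives in $L^\infty((0,T);L^2_{\rm loc}(\R))$, such that
\begin{align*}
\iint(u_t\phi_t-u_x\phi_x+h\phi)\,dx\,dt+\int u_1\phi(0,x)\,dx&=0,\\
\iint\Big(\frac{v_t}{c}\phi_t-cv_x\phi_x\Big)\,dx\,dt+\int\frac{v_1}{c(u_0)}\phi(0,x)\,dx&=0
\end{align*}
for all $\phi\in C_c^\infty([0,T)\times\R)$. It is global if this holds for every $T>0$.
\end{definition}

The definition contains no energy inequality. Together with $v_{xt}=v_{tx}$, the second identity gives \eqref{eq:rs} weakly, with the initial values $\rho_0$ and $\sigma_0$ determined by the data.

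Since $c(u)$ is continuous, characteristics exist by Peano's theorem, but they need not be unique. The next lemma applies to all of them. Its proof is Dafermos's averaging over a thin strip \cite{Daf}.

\begin{lemma}\label{lem:const}
Let $w$ and $\mu$ be continuous on a rectangle $[0,T]\times I$, where $I$ is an open interval. Assume that $w_t,w_x,\mu_x\in L^2$ and $w_t+\mu w_x=0$ almost everywhere. Then $w$ is constant along every solution of $x'(t)=\mu(t,x(t))$ in the rectangle.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the function $w_\varepsilon(t)=\varepsilon^{-1}\int_0^\varepsilon w(t,x(t)+y)\,dy$ is absolutely continuous, and
\begin{equation*}
w_\varepsilon'(t)=\frac1\varepsilon\int_0^\varepsilon\big(\mu(t,x(t))-\mu(t,x(t)+y)\big)w_x(t,x(t)+y)\,dy.
\end{equation*}
By the Cauchy--Schwarz inequality, $\int|w_\varepsilon'|\,dt\le\|\mu_x\|_{L^2(B_\varepsilon)}\|w_x\|_{L^2(B_\varepsilon)}$, where $B_\varepsilon=\{x(t)<x<x(t)+\varepsilon\}$. The right-hand side tends to zero, and $w_\varepsilon(t)\to w(t,x(t))$.
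\end{proof}

\begin{lemma}\label{lem:rho}
Let $(u,v)$ be a weak solution with $\rho_0=0$ near $x=0$. Then $\rho=0$ almost everywhere near $(t,x)=(0,0)$.
\end{lemma}

\begin{proof}
Put $q(t,x)=\int_0^t(c\rho)(\tau,x)\,d\tau$. Then $q_t=c\rho$ and, by \eqref{eq:rs}, $q_x=\rho-\rho_0$. Hence $q$ is continuous, vanishes at $t=0$, and satisfies $q_t-cq_x=0$ for $x$ near zero. Every point close to the origin is joined to the line $t=0$ by a solution of $x'=-c(u)$ which stays in this region. Lemma \ref{lem:const} gives $q=0$, and so $\rho=0$.
\end{proof}

\subsection{Characteristic Coordinates}

Let
\begin{equation*}
\xi=x-t,\qquad\eta=x+t,\qquad\lambda(u)=\frac{c(u)-1}{c(u)+1}.
\end{equation*}
The initial line is the diagonal $\xi=\eta$, and $t\ge0$ corresponds to $\xi\le\eta$. Where $\rho=0$ we have $v_t+cv_x=0$ and $\sigma=v_x=2v_\xi/(c+1)$. Since $\lambda'=2c'/(c+1)^2$, the system takes the form
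\begin{equation}\label{eq:null}
u_{\xi\eta}=N:=\frac12\lambda'(u)v_\xi^2,\qquad v_\eta+\lambda(u)v_\xi=0.
\end{equation}
The curves $x'=c(u)$ become the solutions of $d\xi/d\eta=\lambda(u)$. By Lemma \ref{lem:const}, $v$ is constant on each of them.

Write $u_0=F+G$ and $u_1=G'-F'$. As $N$ is locally integrable, d'Alembert's formula gives
\begin{equation}\label{eq:dal}
u(\xi,\eta)=F(\xi)+G(\eta)-\int_\xi^\eta\int_{\xi'}^\eta N(\xi',\eta')\,d\eta'\,d\xi'
\end{equation}
whenever $\rho=0$ in the triangle of integration. In particular, $u(\cdot,\eta)$ is absolutely continuous for every $\eta$, and for almost every $\xi$,
\begin{equation}\label{eq:uxi}
u_\xi(\xi,\eta)=F'(\xi)+\int_\xi^\eta N(\xi,\eta')\,d\eta'.
\end{equation}

\subsection{Outline of the Results}

In Section \ref{sec:ex} we assume \eqref{eq:T} and bound the compression of characteristics in terms of the energy alone. This yields global smooth solutions and, in Theorem \ref{thm:ex}, global conservative solutions for all data in $\D$.

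Our main result is Theorem \ref{thm:main}, which exhibits data with no weak solution when \eqref{eq:T} fails. Its proof uses \eqref{eq:null} and is independent of Section \ref{sec:ex}. The resulting criterion is stated in Corollary \ref{cor:main}.

Two questions are not decided here. Our data are singular at one point, so we do not show that a solution with smooth data can cease to exist. We also do not treat the director field itself, for which $a=\sin u$ and the speeds touch precisely where $a$ vanishes.

\section{Existence of Global Solutions}\label{sec:ex}

\subsection{Smooth Solutions}

\begin{lemma}\label{lem:loc}
Smooth data have a smooth solution on a maximal interval $[0,T^*)$, with first derivatives compactly supported in $x$. If $T^*<\infty$, then $\rho$ or $\sigma$ is unbounded.
\end{lemma}

\begin{proof}
Adjoin $u_t=\frac12(R+S)$ to \eqref{eq:first} and replace $c_x$ by $\frac12c'(u)(R-S)$. This gives a diagonal quasilinear system for $(u,R,S,\rho,\sigma)$ which propagates the relation $u_x=\frac12(R-S)$. Such a system has finite speed of propagation and a local smooth solution, which continues as long as its $C^1$ norm is bounded, see \cite[Chapter 2]{Maj}. We recover $v$ from $v_x=\rho+\sigma$ and $v_t=c(\rho-\sigma)$.

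Suppose that $\rho$ and $\sigma$ are bounded on a finite time interval. By \eqref{eq:RS}, so are $R$, $S$ and $u$. Along characteristics, $(R_x,S_x,\rho_x,\sigma_x)$ then satisfies a linear inhomogeneous system with bounded coefficients, and is bounded by Gronwall's inequality.
\end{proof}

The next lemma is a variant of Glaeser's inequality \cite{Gla} for functions that may change sign.

\begin{lemma}\label{lem:chi}
Assume \eqref{eq:T} and let $g=c-1$. There is a function $\chi:\R\to[-1,1]$ with Lipschitz constant at most $2$ such that
\begin{equation}\label{eq:chi}
g^2+(g')^2\le L\chi g,\qquad L=5k+\kappa.
\end{equation}
\end{lemma}

\begin{proof}
With the distance to the empty set taken to be infinite, define
\begin{equation*}
\chi(u)=\min\{1,\operatorname{dist}(u,\{g<0\})\}-\min\{1,\operatorname{dist}(u,\{g>0\})\}.
\end{equation*}
Where $g=0$, \eqref{eq:chi} follows from \eqref{eq:T}. By symmetry it remains to consider $g(u)>0$. Put $\delta=\chi(u)>0$, so that $g\ge0$ on $[u-\delta,u+\delta]$.

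If $\delta=1$, Taylor's formula with the step $-g'(u)/k$ gives $g'(u)^2\le2kg(u)$. Moreover, $g(u)\le\kappa$.

If $\delta<1$, one endpoint $z$ of $[u-\delta,u+\delta]$ is a limit of points where $g<0$. Then $g(z)=0$, and $g'(z)=0$ by \eqref{eq:T}. Also $g''(z)=0$, since otherwise $g$ would have one strict sign on a punctured neighborhood of $z$. Hence $g(u)\le k\delta$, $|g'(u)|\le\frac12k\delta^2$, and $|g''|\le2k\delta$ on the interval. The step $y=-g'(u)/(2k\delta)$ satisfies $|y|\le\delta$, so
\begin{equation*}
0\le g(u+y)\le g(u)+g'(u)y+k\delta y^2=g(u)-\frac{g'(u)^2}{4k\delta}.
\end{equation*}
In both cases \eqref{eq:chi} follows.
\end{proof}

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:T}. Then smooth data have global smooth solutions. Along every solution of $X'=\pm c(u(t,X))$ we have
\begin{equation}\label{eq:apriori}
\int_0^T|c'(u)|\,(|R|+|S|)(t,X(t))\,dt\le C,
\end{equation}
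where $C$ depends only on $T$, $\kappa$, $k$ and an upper bound for the energy $E$.
\end{lemma}

\begin{proof}
Let $T<T^*$. By the symmetry $x\mapsto-x$ we may assume that $X'=c$. All integrands below are evaluated on this curve. By \eqref{eq:cons},
\begin{align*}
\frac{d}{dt}\int_{-\infty}^{X(t)}e\,dx&=ce-f=\tfrac14gS^2+\tfrac14(c+1)R^2+2c^2\rho^2,\\
\frac{d}{dt}\int_{-\infty}^{X(t)}m\,dx&=cm-e=\tfrac14gS^2-\tfrac14(c+1)R^2-2c\rho^2.
\end{align*}
Note that $|m|\le\kappa e$. Subtracting and integrating gives
\begin{equation*}
\int_0^T\Big(\tfrac12(c+1)R^2+2c(c+1)\rho^2\Big)\,dt\le3\kappa E.
\end{equation*}
Thus $\int_0^TR^2\,dt\le6\kappa E$. The first identity now shows that $A(t)=\int_0^tgS^2\,d\tau$ satisfies $|A|\le16\kappa E$.

Let $U(t)=u(t,X(t))$, so that $U'=\frac12(c+1)R-\frac12gS$, and let $I=\int_0^T\chi(U)gS^2\,dt$. We integrate by parts and use \eqref{eq:chi} to find
\begin{equation*}
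I=\int_0^T\chi(U)\,dA\le16\kappa E\Big(1+2\int_0^T|U'|\,dt\Big)
\le16\kappa E\Big(1+2\kappa\sqrt{6\kappa ET}+\sqrt{LTI}\Big).
\end{equation*}
Hence $I$ is bounded. By \eqref{eq:chi} again, $\int_0^T|c'(u)S|\,dt\le\sqrt{LTI}$, and \eqref{eq:apriori} follows.

Let $X(t,y)$ be the characteristic with speed $c$ and $X(0,y)=y$. Then $\partial_t\log X_y=\frac12c'(u)(R-S)$, so
\begin{equation}\label{eq:jac}
e^{-C}\le X_y\le e^{C}\quad\text{and}\quad\sigma(t,X)X_y=\sigma_0(y).
\end{equation}
Thus $\sigma$ is bounded on bounded time intervals, and likewise $\rho$. Lemma \ref{lem:loc} gives $T^*=\infty$.
\end{proof}

\subsection{Conservative Weak Solutions}

\begin{theorem}\label{thm:ex}
Assume \eqref{eq:T}. For all data in $\D$, the system \eqref{eq:sys} has a global weak solution with $E(t)=E(0)$ for almost every $t>0$.
\end{theorem}

\begin{proof}
The proof has four steps. We fix $T>0$ and pass to subsequences freely. A diagonal argument then gives a global solution.

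\textbf{Step 1.} Approximate $u_0',u_1,v_0',v_1$ in $L^2$ by functions in $C_c^\infty$, keeping $u_0(0)$ and $v_0(0)$ fixed. Let $(u^n,v^n)$ be the corresponding smooth solutions, and write $c^n=c(u^n)$. Their energies converge to $E(0)$. Therefore $(u^n,v^n)$ is bounded in $C^{1/2}$ on compact sets. We may assume that it converges locally uniformly to some $(u,v)$, and that the first derivatives converge weak-star in $L^\infty((0,T);L^2)$.

Let $Y^n(t,\cdot)$ be the inverse of the flow $X^n(t,\cdot)$ in \eqref{eq:jac}, and put $j^n=Y^n_x$. Then
\begin{equation*}
Y^n_t=-c^nj^n,\qquad e^{-C}\le j^n\le e^C,\qquad\sigma^n=\sigma_0^n(Y^n)j^n.
\end{equation*}
We may assume that $Y^n\to Y$ locally uniformly and $j^n\rightharpoonup j=Y_x$ weak-star. In the limit, $Y_t=-cj$.

\textbf{Step 2.} We claim that $c^n_xj^n\rightharpoonup c_xj$ in $L^2$. The functions $h^n$ are bounded in $L^1$. For a test function $\phi$ on $(0,T)\times\R$, \eqref{eq:RS} gives
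\begin{equation*}
\iint\phi R^n(\partial_t-\partial_x)(Y^n-Y)=-\iint(Y^n-Y)\big(\phi h^n+R^n(\phi_t-\phi_x)\big)\to0.
\end{equation*}
Since $(\partial_t-\partial_x)Y^n=-(c^n+1)j^n$, this shows that $(c^n+1)R^nj^n\rightharpoonup(c+1)Rj$. Using $\partial_t+\partial_x$ instead, we get $(c^n-1)S^nj^n\rightharpoonup(c-1)Sj$.

The products $R^nj^n$ and $S^nj^n$ are bounded in $L^2$, and $c^n\to c$ locally uniformly. Hence $R^nj^n\rightharpoonup Rj$, and every weak limit of $S^nj^n$ equals $Sj$ on $\{c(u)\ne1\}$. On the complement $c'(u)=0$ by \eqref{eq:T}. As $c^n_x=\frac12c'(u^n)(R^n-S^n)$, the claim follows.

\textbf{Step 3.} We obtain strong convergence by the renormalization argument of Lions \cite{Lio}. With $\beta(j)=j\log j$ we have
\begin{equation}\label{eq:ren}
\beta(j^n)_t+(c^n\beta(j^n))_x=-c^n_xj^n,\qquad\beta(j^n)|_{t=0}=0.
\end{equation}
The limit $j$ is bounded and solves $j_t+(cj)_x=0$ with $j|_{t=0}=1$, where $c\in L^1((0,T);W^{1,1}_{\rm loc})$. By the commutator lemma \cite[Lemma II.1]{DL}, its mollifications in $x$ solve the same problem up to an error that tends to zero in $L^1_{\rm loc}([0,T]\times\R)$. Consequently \eqref{eq:ren} also holds for $j$ and $c$.

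Let $\bar\beta$ be the weak limit of $\beta(j^n)$. By convexity and Step 2, $z=\bar\beta-\beta(j)$ is a bounded nonnegative solution of $z_t+(cz)_x=0$ with zero initial value. Since $|c|\le\kappa$, integration over backward cones gives $z=0$. Strict convexity now implies that $j^n\to j$ in $L^2_{\rm loc}$.

For $\varphi\in C_c(\R)$, the functions $\tilde\sigma^n=\varphi(Y^n)j^n$ converge in $L^2((0,T)\times\R)$, and
\begin{equation*}
\|\sigma^n(t)-\tilde\sigma^n(t)\|_{L^2}\le e^{C/2}\|\sigma_0^n-\varphi\|_{L^2}.
\end{equation*}
Letting $\varphi$ approach $\sigma_0$, we see that $\sigma^n\to\sigma$ in $L^2((0,T)\times\R)$. In the same way $\rho^n\to\rho$. Hence $h^n\to h$ in $L^1$, and $(u,v)$ is a weak solution.

\textbf{Step 4.} It remains to consider the energy. By \eqref{eq:RS}, $S^n(t)\to S(t)$ in $L^1_{\rm loc}$, uniformly in $t$, and
\begin{equation}\label{eq:S2}
S^n(t,x)^2=S_0^n(x-t)^2+2\int_0^t(S^nh^n)(\tau,x-t+\tau)\,d\tau.
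\end{equation}
The change of variables $x=X^n(t,y)$ and \eqref{eq:apriori} give
\begin{equation*}
\iint|c'(u^n)S^n|\,\big|(\sigma^n)^2-(\tilde\sigma^n)^2\big|\,dx\,dt\le Ce^C\|(\sigma_0^n)^2-\varphi^2\|_{L^1}.
\end{equation*}
For fixed $\varphi$, the sequence $c'(u^n)S^n(\tilde\sigma^n)^2$ converges in $L^1$, because $\tilde\sigma^n$ is bounded, is supported in a fixed compact set and converges in measure. The same applies with $\rho^n$ in place of $\sigma^n$. Thus $S^nh^n$ is a Cauchy sequence in $L^1$, and \eqref{eq:S2} shows that $S^n(t)^2\to S(t)^2$ in $L^1(\R)$.

Similarly, $R^n(t)^2\to R(t)^2$ in $L^1(\R)$. Finally, $\rho^n(t)$ and $\sigma^n(t)$ converge in $L^2(\R)$ for almost every $t$. For such $t$ we obtain $E(t)=E(0)$.
\end{proof}

\section{Nonexistence of Weak Solutions}

\subsection{The Initial Data}

Suppose that \eqref{eq:T} fails at $u_*$. After replacing $u$ by $\pm(u-u_*)$, which preserves the form of \eqref{eq:sys}, we may assume that
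\begin{equation}\label{eq:cross}
c(0)=1\quad\text{and}\quad c'(0)>0.
\end{equation}
Then $\lambda(0)=0$, and $\lambda$ has a smooth increasing inverse near zero. For small $x>0$ define
\begin{equation*}
\gamma(x)=e^{-1/x},\qquad F(x)=-\int_0^x|\log y|^3\,dy,\qquad G(x)=\lambda^{-1}(\gamma'(x))-F(\gamma(x)),
\end{equation*}
and let $\gamma=F=G=0$ for $x\le0$. Since $(F\circ\gamma)'=-x^{-3}\gamma'$, the function $G$ is smooth. By construction,
\begin{equation}\label{eq:front}
\gamma'(\eta)=\lambda\big(F(\gamma(\eta))+G(\eta)\big).
\end{equation}
Near $x=0$ we prescribe
\begin{subequations}\label{eq:data}
\begin{gather}
u_0=F+G,\qquad u_1=G'-F',\\
v_0(x)=\begin{cases}\exp\big(-|\log|x||^{3/2}\big),&x<0,\\0,&x\ge0,\end{cases}
\qquad v_1=-v_0'.
\end{gather}
\end{subequations}
The function $v_0$ is smooth, and all its derivatives vanish at the origin. Since $c(u_0)=1$ for $x\le0$, we have $\rho_0=0$.

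\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cross}, and let $(u_0,u_1,v_0,v_1)\in\D$ be given by \eqref{eq:data} in a neighborhood of $x=0$. Then for every $T>0$ the system \eqref{eq:sys} has no weak solution on $[0,T]$ with these data.
\end{theorem}

\begin{proof}
Suppose that $(u,v)$ is a weak solution, and regard it as a function of $(\xi,\eta)$. We will derive incompatible upper and lower bounds for $v(0,\eta)$ as $\eta\downarrow0$.

Choose an interval $J$ around zero on which $|\lambda|\le\frac12$ and $0<\lambda_1\le\lambda'\le\lambda_2$. By continuity and Lemma \ref{lem:rho}, there is $0<\ell<\frac14$ such that in the triangle
\begin{equation*}
\Delta=\{-3\ell\le\xi\le\eta\le\ell\}
\end{equation*}
the solution is defined, $\rho=0$, both $u$ and $F(\xi)+G(\eta)$ take values in $J$, and the data are given by \eqref{eq:data}. Thus \eqref{eq:null}--\eqref{eq:uxi} hold in $\Delta$, with $N\ge0$.

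From now on a characteristic is any solution of $d\xi/d\eta=\lambda(u)$. Since $|\lambda|\le\frac12$, a characteristic followed backward from $(\xi,\eta)\in\Delta$ with $\xi\ge-\ell$ keeps its first coordinate at least $2\xi-\eta$. It therefore stays in $\Delta$ until it reaches the diagonal.

The argument has five steps.

\textbf{Step 1.} We show that $\xi=\gamma(\eta)$ is the front of $v$. By \eqref{eq:dal}, $u\le F+G$. As $F$ is nonincreasing, \eqref{eq:front} gives
\begin{equation*}
\lambda(u(\xi,\eta))\le\gamma'(\eta)\quad\text{for }\xi\ge\gamma(\eta).
\end{equation*}
Hence a characteristic followed backward from a point with $\xi>\gamma(\eta)$ remains in that region. It ends at a point where $v_0=0$. It follows that $v=0$ for $\xi\ge\gamma(\eta)$, and $N=0$ almost everywhere there.

For such points the triangle of integration in \eqref{eq:dal} also lies in $\{\xi\ge\gamma(\eta)\}$, so $u=F+G$. In particular, the front is a characteristic, and no characteristic passes from $\xi\le\gamma(\eta)$ to $\xi>\gamma(\eta)$ as $\eta$ increases.

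\textbf{Step 2.} We choose a strip behind the front. By Fubini's theorem there is $b\in(0,\ell)$ such that $V=v(\cdot,b)$ belongs to $H^1(0,\gamma(b))$. For $0<\eta\le b$ let
\begin{equation*}
\Lambda(\eta)=\frac{\lambda_1}{2\eta^3},\qquad
\omega(\eta)=\exp\Big(-\int_\eta^b\Lambda\Big)=\exp\Big(\frac{\lambda_1}{4b^2}-\frac{\lambda_1}{4\eta^2}\Big).
\end{equation*}
Since $\gamma'(\eta)=\eta^{-2}e^{-1/\eta}$, the number $M=\sup_{(0,b]}\omega/\gamma'$ is finite. Choose $0<d<\gamma(b)$ so small that
\begin{equation}\label{eq:H}
H:=\int_{\gamma(b)-d}^{\gamma(b)}(V')^2\,d\xi\le\frac{1}{2\lambda_2M}.
\end{equation}
This is where we use that no energy is concentrated on the front. Set
\begin{equation*}
\Omega=\{(\xi,\eta)\mid0<\eta\le b,\ \xi>0,\ \gamma(\eta)-d\le\xi\le\gamma(\eta)\}.
\end{equation*}
For $0<\xi<\gamma(b)$, the section $I_\xi=\{\eta\mid(\xi,\eta)\in\Omega\}$ is an interval which begins on the front. Define
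\begin{equation*}
Q(\xi)=\int_{I_\xi}N(\xi,\eta)\,d\eta,\qquad r=\max\{Q-1,0\},\qquad
\varepsilon(\xi)=\int_\xi^{\gamma(b)}r.
\end{equation*}
The function $r$ is integrable, so $\varepsilon$ is continuous.

In $\Omega$ we have $F'(\xi)\le-\eta^{-3}\le-2$. By \eqref{eq:uxi} and Step 1, $u_\xi\le-\frac12\eta^{-3}+r(\xi)$. Hence, for every $\eta$ and almost every $\xi$,
\begin{equation}\label{eq:oneside}
\partial_\xi\lambda(u)\le-\Lambda(\eta)+\lambda_2r(\xi)\quad\text{in }\Omega.
\end{equation}

\textbf{Step 3.} Let $0<\xi_1<\gamma(b)$, and let $s=s(\xi_1)>0$ be the minimum of $\gamma'$ on $[\gamma^{-1}(\xi_1),b]$. We claim that if
\begin{equation}\label{eq:small}
\lambda_2\varepsilon(\xi_1)\le\min\Big\{\frac s4,\frac{\Lambda(b)d}{2}\Big\},
\end{equation}
then $\varepsilon(\xi_1)=0$.

Let $\Omega_1=\Omega\cap\{\xi\ge\xi_1\}$. Integrating \eqref{eq:oneside} from $\xi$ to the front gives
\begin{equation}\label{eq:lower}
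\lambda(u(\xi,\eta))\ge\gamma'(\eta)+\Lambda(\eta)(\gamma(\eta)-\xi)-\lambda_2\varepsilon(\xi_1)\quad\text{in }\Omega_1.
\end{equation}
By \eqref{eq:small}, $\lambda(u)\ge\frac12\gamma'\ge\frac12s$ in $\Omega_1$, and $\lambda(u)>\gamma'$ on the rear edge $\xi=\gamma(\eta)-d$. Together with Step 1, this shows that characteristics starting in $\Omega_1$ stay there until $\eta=b$.

We measure the distance between characteristics with a weight, a device also used in \cite{BCZ}. Let $\psi(\xi)=\exp(2\lambda_2\varepsilon(\xi)/s)$. Then $1\le\psi\le2$ for $\xi\ge\xi_1$, and in $\Omega_1$,
\begin{equation*}
\partial_\xi(\psi\lambda(u))\le\psi\Big(-\Lambda+\lambda_2r-\frac{2\lambda_2}{s}r\lambda(u)\Big)\le-\Lambda\psi.
\end{equation*}
If $\zeta(\eta)\le\tilde\zeta(\eta)$ are two characteristics in $\Omega_1$, it follows that
\begin{equation*}
\frac{d}{d\eta}\int_{\zeta}^{\tilde\zeta}\psi\,d\xi=\int_{\zeta}^{\tilde\zeta}\partial_\xi(\psi\lambda(u))\,d\xi\le-\Lambda\int_{\zeta}^{\tilde\zeta}\psi\,d\xi.
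\end{equation*}
Thus the forward characteristic from $(\xi,\eta)\in\Omega_1$ is unique. Its position $P(\xi,\eta)$ on the line $\eta=b$ lies in $[\gamma(b)-d,\gamma(b)]$ and satisfies
\begin{equation}\label{eq:P}
0\le P(\tilde\xi,\eta)-P(\xi,\eta)\le2\omega(\eta)(\tilde\xi-\xi)\quad\text{for }\xi\le\tilde\xi.
\end{equation}

Now fix $\xi\ge\xi_1$ and take $\eta<\eta'$ in $I_\xi$. The characteristic from $(\xi,\eta)$ arrives at $(\xi+\delta,\eta')$, where $\delta>0$ is the integral of $\lambda(u)$ along it. Since $P(\xi,\eta)=P(\xi+\delta,\eta')$, \eqref{eq:P} gives
\begin{equation*}
0\le P(\xi,\eta)-P(\xi,\eta')\le2\omega(\eta')\delta.
\end{equation*}
Therefore $P(\xi,\cdot)$ is monotone and Lipschitz, with $|P_\eta|\le2\omega\lambda(u)$ almost everywhere.

We have $v=V\circ P$ and $v_\xi=-v_\eta/\lambda(u)$. The chain rule and a change of variables give, for almost every $\xi>\xi_1$,
\begin{equation*}
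\int_{I_\xi}v_\xi^2\,d\eta=\int_{I_\xi}V'(P)^2\frac{P_\eta^2}{\lambda(u)^2}\,d\eta
\le4M\int_{I_\xi}V'(P)^2|P_\eta|\,d\eta\le4MH.
\end{equation*}
By \eqref{eq:H}, $Q(\xi)\le2\lambda_2MH\le1$. Hence $\varepsilon(\xi_1)=0$, as claimed.

\textbf{Step 4.} We deduce the upper bound. The set of $\xi_1\in(0,\gamma(b)]$ with $\varepsilon(\xi_1)=0$ is closed and contains $\gamma(b)$. It is also open by Step 3, since $\varepsilon$ is continuous and $s(\xi_1)$ is locally bounded away from zero. Thus $\varepsilon\equiv0$, and \eqref{eq:lower} and \eqref{eq:P} hold in all of $\Omega$.

Let $\eta_*=\gamma^{-1}(d)$. If $0<\eta\le\eta_*$ and $0<\xi\le\gamma(\eta)$, then $(\xi,\eta)\in\Omega$. By \eqref{eq:P}, $\gamma(b)-P(\xi,\eta)\le2\omega(\eta)\gamma(\eta)$. Since $V(\gamma(b))=0$, the Cauchy--Schwarz inequality gives $v(\xi,\eta)^2\le2H\omega(\eta)\gamma(\eta)$. Letting $\xi\downarrow0$ here and in \eqref{eq:lower}, we obtain
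\begin{equation}\label{eq:upper}
|v(0,\eta)|\le C\exp\Big(-\frac{\lambda_1}{8\eta^2}\Big)
\quad\text{and}\quad\lambda(u(0,\eta))\ge\gamma'(\eta)>0
\end{equation}
for $0<\eta\le\eta_*$, with $C$ independent of $\eta$.

\textbf{Step 5.} We prove the lower bound. Consider
\begin{equation*}
\Delta_-=\{(\xi,\eta)\mid-\ell\le\xi\le0,\ \xi\le\eta\le\eta_*\}.
\end{equation*}
By the second inequality in \eqref{eq:upper}, characteristics followed backward from $\Delta_-$ remain in $\{\xi\le0\}$. In that region $F'=0$, so $\lambda(u)$ is nondecreasing in $\xi$ by \eqref{eq:uxi}. Hence the distance between two characteristics does not increase when they are followed backward.

Start from two points of $\Delta_-$ with the same $\eta$, at distance $\delta$. When the first characteristic reaches the diagonal, the other has $\eta-\xi\le\delta$. As $|\lambda|\le\frac12$, it reaches the diagonal before $\eta$ has decreased by more than $2\delta$. The two feet are therefore at most $2\delta$ apart. Since $v_0$ is Lipschitz, $v_\xi$ is bounded in $\Delta_-$. By \eqref{eq:uxi}, so is $u_\xi$.

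Compare $(\xi,\eta)\in\Delta_-$ with $(0,\eta)$ if $\eta>0$, and with $(\eta,\eta)$, where $u=0$, if $\eta\le0$. Using \eqref{eq:upper}, we find a constant $K$ such that
\begin{equation}\label{eq:left}
\lambda(u(\xi,\eta))\ge\gamma'(\eta)-K|\xi|\quad\text{in }\Delta_-.
\end{equation}

Let $0<\eta_1\le\eta_*$, and let $\xi=-y(\eta)$ be a characteristic followed backward from $(0,\eta_1)$. It stays in $\Delta_-$ and ends at a point $(-y_0,-y_0)$ with $0\le y_0\le\eta_1$. By \eqref{eq:left}, $(e^{-K\eta}y)'\le-e^{-K\eta}\gamma'$. Integrating from $-y_0$ to $\eta_1$ gives
\begin{equation*}
y_0\ge e^{-2K\eta_1}\gamma(\eta_1)\ge e^{-2/\eta_1}
\end{equation*}
for all small $\eta_1$. Consequently,
\begin{equation*}
v(0,\eta_1)=v_0(-y_0)\ge\exp\big(-(2/\eta_1)^{3/2}\big).
\end{equation*}
For small $\eta_1$ this contradicts the first inequality in \eqref{eq:upper}.
\end{proof}

The proof uses the solution only near the origin, and the coefficients only near $u=0$. It therefore applies to every system \eqref{eq:gen} that agrees with \eqref{eq:sys} near one state where \eqref{eq:T} fails.

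\subsection{Consequences}

\begin{corollary}\label{cor:main}
The system \eqref{eq:sys} has a global weak solution for all data in $\D$ if and only if \eqref{eq:T} holds. If $c(u_*)=1$ and $c'(u_*)\ne0$, the set $\mathcal B\subset\D$ of data with no weak solution on any time interval has the following properties.
\begin{itemize}
\item[(i)] Every element of $\D$ for which $u_0$ takes the value $u_*$ is a limit of elements of $\mathcal B$, with differences tending to zero in $H^1\times L^2\times H^1\times L^2$.
\item[(ii)] $\mathcal B$ contains data of arbitrarily small energy such that $v_0,v_1\in C_c^\infty(\R)$, while $u_0-u_*$ and $u_1$ have compact support, are smooth away from one point, and satisfy $u_0',u_1\in L^p(\R)$ for all $p<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Sufficiency of \eqref{eq:T} is Theorem \ref{thm:ex}, and necessity follows from (ii).

For (i), we may assume \eqref{eq:cross} and, after translating $x$ and $v$, that $u_0(0)=v_0(0)=0$. Let $w$ be the given data and $w^*$ the data in \eqref{eq:data}. Take $\theta\in C_c^\infty((-1,1))$ equal to one near zero, and set $w^\delta=w+\theta(x/\delta)(w^*-w)$. For small $\delta$, Theorem \ref{thm:main} shows that $w^\delta\in\mathcal B$.

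A function $z\in H^1_{\rm loc}$ with $z(0)=0$ satisfies $|z|\le\delta^{1/2}\|z'\|_{L^2(-\delta,\delta)}$ on $(-\delta,\delta)$. Hence $w^\delta-w\to0$ in the stated norm. Taking $w=0$ gives (ii).
\end{proof}

Finally, we show that nonexistence can occur for systems whose smooth solutions never break down.

\begin{lemma}
If $c$ is monotone, then all smooth data have a global smooth solution.
\end{lemma}

\begin{proof}
We may assume that $c'\ge0$. Then $h\le0$, so $R$ and $S$ are bounded above by the suprema of their initial values. From \eqref{eq:rs} we obtain
\begin{equation*}
(\partial_t+c\partial_x)\big((1+c)\sigma\big)=c'(u)S\sigma,\qquad
(\partial_t-c\partial_x)\big((1+c)\rho\big)=c'(u)R\rho.
\end{equation*}
Thus $|\rho|$ and $|\sigma|$ grow at most exponentially, and Lemma \ref{lem:loc} applies.
\end{proof}

For $c=1+\frac12\tanh u$, therefore, smooth data give global smooth solutions which conserve a positive energy, and yet the Cauchy problem is not solvable in the energy space, even locally in time.

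\end{document}
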